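\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Fq{\mathbb F_q}
\def\E{\mathbf E}
\def\bC{\mathbf C}
\def\bU{\mathbf U}
\def\cF{\mathcal F}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\def\cI{\mathcal I}
\def\dd{\,\mathrm d}
\newcommand{\abs}[1]{\left|#1\right|}

\title{Limits of unbounded multigraphs and sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the possible limits of the densities of simple graphs in multigraphs with arbitrary edge multiplicities, or equivalently of the normalized densities in sparse graphs. The only assumption is a growth bound on the limit, weaker than the exponential bound of Bollob\'as and Riordan. Their conjecture that every such limit is given by a kernel was disproved by Sah, Sawhney, Tidor and Zhao. We show that the limits are exactly the parameters with an Aldous--Hoover representation in which every clique carries a weight, and that they are characterized by a weak form of reflection positivity. It follows that the kernel representation and the counting lemma conjectured by Bollob\'as and Riordan hold for all triangle-free test graphs, and for no others.
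\end{abstract}

\tableofcontents

\section{Introduction}

The theorem of Lov\'asz and Szegedy \cite{LS} describes one class of graph parameters in three ways: as limits of homomorphism densities, as densities in a graphon, and as normalized, multiplicative, reflection positive parameters. Kolossv\'ary and R\'ath \cite{KR} extended it to tight sequences of multigraphs. Following \cite{DJ}, they obtained the limit object from Aldous' theorem on exchangeable arrays \cite{Aldous}.

That theory does not see large multiplicities placed on few pairs. Take a simple graph $G$ of edge density $p\to0$ and replace each edge by about $1/p$ parallel edges. In the sense of \cite{KR} these multigraphs converge to the edgeless graph. But the density of copies of a simple graph $F$ in them, counted with multiplicity, is asymptotic to
\[ p^{-e(F)}\,t(F,G). \]
These are the normalized densities on which Bollob\'as and Riordan \cite{BR} based their program for sparse graph limits. For $p=\abs{V(G)}^{-o(1)}$ they conjectured the following. If the normalized densities converge to limits $f(F)\le C^{e(F)}$, then $f$ is the density function of a bounded kernel. Moreover, under such a bound, convergence in the cut metric is equivalent to convergence of the densities, and the densities of $K_2$ and $C_4$ force quasirandomness.

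Sah, Sawhney, Tidor and Zhao \cite{SSTZ} refuted these conjectures. They constructed a sequence whose limit is $e^{-N_3(F)}$, where $N_3(F)$ is the number of triangles of $F$. This leaves the question of what the limits are.

\medskip
We answer this question, and obtain all three descriptions of \cite{LS} in the unbounded setting.

\begin{itemize}
\item In {\bf Section \ref{sec_def}} we define the limit objects, called \emph{clique kernels}, and state the main result, Theorem \ref{thm_main}. A clique kernel has one weight function for each clique size, and these functions can be prescribed freely. Thus limits of hypergraphs of all uniformities occur among the limits of sparse \emph{graphs}. Proposition \ref{prop_cut} identifies the test graphs for which the conjectures of \cite{BR} are true. Proposition \ref{prop_quasi} is the resulting sparse version of the Chung--Graham--Wilson theorem \cite{CGW}.

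\item In {\bf Section \ref{sec_systems}} we introduce a substitute for the exchangeable array. A uniform sample of vertices from a sparse graph spans no edges, so we need a separate measure for every graph that the sample might span. We construct such a system of measures from a reflection positive parameter.

\item In {\bf Section \ref{sec_rep}} we prove Theorem \ref{thm_rep}, a representation theorem for these systems. The main point is that a new vertex cannot bias the randomness attached to a set that is not a clique. If it could, then copying two non-adjacent vertices $s$ times would produce a deviation of cost $e^{-cs^2}$, while the growth bound only allows a cost of $e^{-O(s)}$.

\item In {\bf Section \ref{sec_proof}} we prove Theorem \ref{thm_main} and the two propositions. To realize every clique kernel by graphs, we use quadratic phases over a finite field which, to leading order, detect $K_k$ and no other graph.
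\end{itemize}

Several limit theories for unbounded weights are available. The $L^p$ theory \cite{BCCZ} and the theory of Banach space decorated graphs \cite{KLS1} assume bounds on higher moments of the edge weights, which fail in the example above. The counting lemma of Conlon, Fox and Zhao \cite{CFZ} assumes a pseudorandom majorant. Assuming only bounds on subgraph counts, Bollob\'as and Riordan \cite{BR} treated triangle-free test graphs in the quasirandom case, and special test graphs, such as subdivisions, for general kernels.

We use a number of earlier ideas. Families of measures indexed by graphs and having a Markov property were studied by Kunszenti-Kov\'acs, Lov\'asz and Szegedy \cite{KLS2}. Functions of variables indexed by subsets come from the Aldous--Hoover theorem (see \cite{Austin,Kallenberg}) and from hypergraph limits \cite{ES}. The auxiliary vertices of Lemma \ref{lem_saturation} adapt the auxiliary indices in the proofs of that theorem in \cite{Aldous,Austin,KR}. Repeated use of the Cauchy--Schwarz inequality on octahedra is standard in hypergraph quasirandomness \cite{CG,Gowers}. The last step of Theorem \ref{thm_rep} is an argument of Hammersley--Clifford type. The use of a high tensor power to amplify a small bias is taken from \cite{SSTZ}.

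\section{Definitions, statement of Theorem \ref{thm_main}}\label{sec_def}

A \emph{graph} is finite and simple. The notation $H\subseteq G$ always means that $H$ is an \emph{induced} subgraph of $G$, and we often identify a set of vertices with the subgraph it induces. Let $\cK(F)$ be the set of cliques of $F$, including the empty set and the singletons. Let $N_k(F)$ be the number of cliques of size $k$, so that $e(F)=N_2(F)$.

A \emph{kernel} is a bounded symmetric measurable function $W:[0,1]^2\to[0,\infty)$. We put
\[ t(F,W):=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}W(x_i,x_j)\dd x . \]
A non-negative symmetric matrix is regarded as a kernel with steps of equal length. In particular, for a multigraph $G$ on $[n]$ with adjacency matrix $B$,
\[ t(F,G)=n^{-\abs{V(F)}}\sum_{\varphi:V(F)\to[n]}\ \prod_{ij\in E(F)}B(\varphi(i),\varphi(j)). \]
Unlike the density $t_\le$ of \cite{KR}, this counts parallel edges with their multiplicity.

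A \emph{graph parameter} is an isomorphism invariant real function $f$ on graphs with $f(\emptyset)=1$. It is \emph{normalized} if $f(K_1)=1$, and \emph{multiplicative} if its value on a disjoint union is the product of its values on the parts.

\begin{definition}
Let $\bC=(c_2,c_3,\dots)$ be any sequence of real numbers $c_k\ge1$, and put $\bC^F:=\prod_{k\ge2}c_k^{N_k(F)}$. A graph parameter $f$ is \emph{$\bC$-bounded} if $\abs{f(F)}\le\bC^F$ for every $F$.
\end{definition}

The hypothesis of Bollob\'as and Riordan is the case $\bC=(C,1,1,\dots)$.

For a finite set $K$ let $r(K)$ be the family of its non-empty proper subsets.

\begin{definition}
A \emph{clique kernel} is a sequence $\bU=(U_2,U_3,\dots)$ of bounded measurable functions $U_k:[0,1]^{r([k])}\to[0,\infty)$, where $U_k$ is invariant under the permutations of $[k]$. We define
\begin{equation}\label{eq_tU}
 t(F,\bU):=\E\prod_{K\in\cK(F),\ \abs K\ge2}U_{\abs K}\big(\xi_S: S\in r(K)\big),
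\end{equation}
where the $\xi_S$, $\emptyset\ne S\subseteq V(F)$, are independent and uniform on $[0,1]$.
\end{definition}

Thus $U_2(\xi_1,\xi_2)$ is a kernel, and $t(F,\bU)=t(F,U_2)$ when $F$ is triangle-free. The next function has the form $U_3(\xi_1,\xi_2,\xi_3,\xi_{12},\xi_{13},\xi_{23})$. The limit found in \cite{SSTZ} has $U_3\equiv1/e$ and $U_k\equiv1$ for $k\neq3$. Another parameter of the form \eqref{eq_tU} is the probability that a random $2$-coloring of the edges of $F$ has no monochromatic triangle.

If $H\subseteq F_1$ and $H\subseteq F_2$, then $F_1\cup_HF_2$ is the graph obtained from disjoint copies of $F_1$ and $F_2$ by identifying the two copies of $H$. Each edge of $H$ is kept once.

\begin{definition}
A graph parameter $f$ is \emph{weakly reflection positive} if for every graph $H$ and all $F_1,\dots,F_m\supseteq H$ the matrix $\big(f(F_i\cup_HF_j)\big)_{i,j=1}^m$ is positive semidefinite.
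\end{definition}

These matrices form the diagonal blocks of the connection matrices of \cite{LS}: we glue two labeled graphs only if they induce the same graph on the labels.

\begin{theorem}\label{thm_main}
Let $p_n\to0$ satisfy $p_n=n^{-o(1)}$. For a $\bC$-bounded graph parameter $f$ the following are equivalent.
\begin{enumerate}[(a)]
\item There are multigraphs $G_n$ such that $t(F,G_n)\to f(F)$ for every graph $F$.
\item $f$ is normalized, multiplicative and weakly reflection positive.
\item $f=t(\,\cdot\,,\bU)$ for a clique kernel $\bU$ with $U_k\le c_k$ for all $k$.
\item There are graphs $G_n$ on $n$ vertices such that $p_n^{-e(F)}t(F,G_n)\to f(F)$ for every graph $F$.
\end{enumerate}
\end{theorem}

Every parameter as in (c) is $\bC$-bounded. Hence every clique kernel is a limit, and the limits considered by Bollob\'as and Riordan are exactly those with $U_2\le C$ and $U_k\le1$ for $k\ge3$. Theorem \ref{thm_main} is proved in Section \ref{sec_proof}.

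Let $\|W\|_\square=\sup_{A,B}\abs{\int_{A\times B}W}$. The cut distance $\delta_\square(W,W')$ is the infimum of $\|W-W''\|_\square$ over the measure preserving rearrangements $W''$ of $W'$.

\begin{proposition}\label{prop_cut}
Let $W_n$ be kernels with $\limsup_n t(F,W_n)\le\bC^F$ for every $F$. No uniform bound on the $W_n$ is assumed.
\begin{enumerate}[(i)]
\item If $t(F,W_n)\to f(F)$ for all $F$, then there is a kernel $\kappa\le c_2$ with $f(F)=t(F,\kappa)$ for all triangle-free $F$.
\item For any kernel $\kappa$, we have $\delta_\square(W_n,\kappa)\to0$ if and only if $t(F,W_n)\to t(F,\kappa)$ for all triangle-free $F$.
\end{enumerate}
Both statements become false if any graph containing a triangle is added to the test graphs, even for normalized sparse graphs and $\bC=(1,1,\dots)$.
\end{proposition}

Let $O_k$ be the complete $k$-partite graph with classes of size two. Thus $O_2=C_4$.

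\begin{proposition}\label{prop_quasi}
Let $f$ be a $\bC$-bounded parameter satisfying the conditions of Theorem \ref{thm_main}. If $f(K_j)=f(O_j)=1$ for $2\le j\le k$, then $f(F)=1$ for every $K_{k+1}$-free graph $F$. On the other hand, $F\mapsto\gamma^{N_{k+1}(F)}$ is a limit as in (d) for all $k\ge2$ and $\gamma\ge0$. In particular, no finite family of densities forces $f\equiv1$.
\end{proposition}

The propositions are proved in Subsection \ref{sec_consequences}. There we also show that the growth bound in Proposition \ref{prop_cut} cannot be replaced by boundedness of each density.

\section{Exchangeable systems of measures}\label{sec_systems}

The model for this section is the family of measures $\prod_{ij\in E(G)}W(x_i,x_j)\dd x$ on $[0,1]^{V(G)}$. In a limit, a configuration on $G$ may carry more information than its restrictions to single vertices.

Suppose that for every graph $G$ we are given a standard Borel space $X_G$ with a finite measure $\mu_G$, whose total mass we denote by $\abs{\mu_G}$. Suppose that every isomorphism of a graph $H$ onto an induced subgraph of $G$ gives a Borel \emph{restriction map} $X_G\to X_H$, and that these maps respect identities and composition. For $H\subseteq G$ we write the restriction as $x\mapsto x_H$. We require:
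\begin{itemize}
\item[(S1)] $\abs{\mu_\emptyset}=1$, and isomorphisms preserve the measures.
\item[(S2)] For $H\subseteq G$, the image of $\mu_G$ in $X_H$ has a bounded density with respect to $\mu_H$.
\end{itemize}
Put $L(G):=L^\infty(X_G,\mu_G)$. By (S2) we may regard elements of $L(H)$ as elements of $L(G)$. We may also define $\cI_{G,H}:L(G)\to L(H)$, integration over the vertices outside $H$, by
\[ \int gh\dd\mu_G=\int(\cI_{G,H}\,g)\,h\dd\mu_H\qquad(h\in L(H)). \]
Both operations are continuous in the $L^2$ norms. We further require:
\begin{itemize}
\item[(S3)] If $G=G_1\cup_HG_2$ and $g_i\in L(G_i)$, then
\[ \int g_1g_2\dd\mu_G=\int(\cI_{G_1,H}\,g_1)(\cI_{G_2,H}\,g_2)\dd\mu_H . \]
Equivalently, $\cI_{G,G_2}\,g_1=\cI_{G_1,H}\,g_1$.
\item[(S4)] $\abs{\mu_G}\le c_1^{\abs{V(G)}}\bC^G$ for some $c_1\ge1$ and some $\bC$.
\end{itemize}

\begin{definition}
A family $(X_G,\mu_G)$ satisfying (S1)--(S4) is called a \emph{system}.
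\end{definition}

For a graph $T$, let $T'$ be obtained by adding a vertex adjacent to all of $T$, and put $d_T:=\cI_{T',T}1$. By (S3),
\begin{equation}\label{eq_d}
 \cI_{G,G-w}1=d_T\qquad\text{if $w$ has neighborhood $T$ in $G$.}
\end{equation}

For $A\subseteq V(G)$ let $\cF_A$ be the $\sigma$-algebra on $X_G$ generated by $x\mapsto x_A$. A function \emph{omits} the vertex $i$ if it is $\cF_{V(G)\setminus\{i\}}$-measurable. For $\emptyset\neq S\subseteq V(G)$ put
\[ \cD_S(G):=\bigvee_{i\in S}\cF_{V(G)\setminus\{i\}} . \]
A function is \emph{orthogonal} to a $\sigma$-algebra if it is orthogonal to all bounded functions measurable with respect to it. For a join of $\sigma$-algebras it suffices to test products.

\begin{definition}
A function $h\in L(G)$ is \emph{$S$-centered in $G$} if it is orthogonal to $\cD_S(G)$ in $L^2(\mu_G)$. A system is \emph{saturated} if it has the following two properties.
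\begin{itemize}
\item[(S5)] $d_T\ge1$ for every $T$.
\item[(S6)] Let $H\subseteq G$ and $\emptyset\ne S\subseteq V(H)$. Suppose that every vertex of $G$ outside $H$ has all its neighbors in $V(H)\setminus S$. Then every function that is $S$-centered in $H$ is $S$-centered in $G$.
\end{itemize}
\end{definition}

Note that an $S$-centered function stays $S$-centered when multiplied by a bounded $\cD_S(G)$-measurable function.

\subsection{The system of a reflection positive parameter}

\begin{lemma}\label{lem_system}
If $f$ is $\bC$-bounded and weakly reflection positive, then there is a system with $\abs{\mu_G}=f(G)$ for every $G$.
\end{lemma}

\begin{proof}
Let $\cR_H$ be the commutative real algebra with product $\cup_H$ whose basis consists of the graphs $F\supseteq H$, up to isomorphisms fixing $H$ pointwise. Its unit is $H$. Extend $f$ linearly. By assumption $\langle a,b\rangle:=f(ab)$ is positive semidefinite.

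Fix $F\supseteq H$ and $b\in\cR_H$, and put $a_n=f(F^nb^2)$. Every clique of a glued graph lies in one of the glued pieces, so $\abs{a_n}=O((\bC^F)^n)$. The Cauchy--Schwarz inequality gives $a_n^2\le a_0a_{2n}$. Iterating this from $n=2$ gives $a_2\le(\bC^F)^2a_0$. Therefore $\cR_H$ acts by commuting bounded self-adjoint operators on the Hilbert space defined by $\langle\cdot,\cdot\rangle$.

Let $X_H$ be the space of unital homomorphisms $\cR_H\to\R$. It is a closed subset of a countable product of lines, and elements of $\cR_H$ are continuous functions on it. By the spectral theorem there is a compactly supported measure $\mu_H$ on $X_H$ with $\int a\dd\mu_H=f(a)$ for $a\in\cR_H$. By the Stone--Weierstrass theorem, $\cR_H$ is dense in $L^2(\mu_H)$, and a compactly supported signed measure on $X_H$ is determined by its integrals on $\cR_H$.

For $H\subseteq G$ the map $j:\cR_H\to\cR_G$, $F\mapsto F\cup_HG$, is a unital homomorphism. These maps and the isomorphisms define the restrictions. Let $\iota:\cR_G\to\cR_H$ be the linear map that regards a graph containing $G$ as a graph containing $H$. Then $f(b\,j(a))=f(\iota(b)\,a)$, so the image of $b\mu_G$ is $\iota(b)\mu_H$. The case $b=1$ gives (S2), and in general $\cI_{G,H}\,b=\iota(b)$.

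If $g_i$ is a graph containing $G_i$, then both sides of (S3) equal $f(g_1\cup_Hg_2)$. So (S3) follows by linearity and $L^2$ continuity. Properties (S1) and (S4) are clear.
\end{proof}

\subsection{Saturation}

Property (S6) says that certain extra vertices can be frozen. To arrange this, we attach infinitely many sampled common neighbors to every finite set of vertices.

\begin{lemma}\label{lem_saturation}
For every system $(X_G,\mu_G)$ there are a saturated system $(X_G^+,\mu_G^+)$ and a Borel set $R\subseteq X^+_{K_1}$ such that for all $G$
\begin{equation}\label{eq_real}
 \mu_G^+\{x: x_{\{i\}}\in R\text{ for all }i\in V(G)\}=\abs{\mu_G}.
\end{equation}
\end{lemma}

\begin{proof}
We first arrange (S5). Replace $(X_G,\mu_G)$ by the disjoint union of the spaces $(X_A,\mu_A)$ over $A\subseteq V(G)$, with restriction maps
\[ (A,x)\mapsto\big(A\cap V(H),\,x_{A\cap V(H)}\big). \]
Summing over $A$ shows that this is a system, with $c_1$ doubled. On the part indexed by $A\subseteq V(T)$, the new function $d_T$ is $1+d_A$. Hence (S5) holds. So does \eqref{eq_real}, if $R$ is the part indexed by $A=V(K_1)$. From now on $(X_G,\mu_G)$ denotes this new system.

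Define a countable graph $G^+$ as follows. Its vertex set is the smallest set that contains $V(G)$ and contains a new symbol $(T,n)$ for each of its finite subsets $T$ and each $n\in\N$. The elements of $P(w):=T$ are the \emph{parents} of $w=(T,n)$. The edges of $G^+$ are the edges of $G$ and the pairs formed by a vertex and one of its parents. A set of vertices is \emph{closed} if it contains the parents of its elements. Every finite set lies in a finite closed set. For $H\subseteq G$, the graph $H^+$ is a closed induced subgraph of $G^+$, and $H_1^+\cap H_2^+=(H_1\cap H_2)^+$.

For finite closed $A$ with $V(G)\subseteq A\subseteq G^+$, consider the measure
\begin{equation}\label{eq_nu}
 \Big(\prod_{w\in A\setminus V(G)}d_{P(w)}^{-1}\Big)\,\mu_A .
\end{equation}
One can pass from such a set to any smaller one by repeatedly deleting a vertex whose only remaining neighbors are its parents. So by \eqref{eq_d} the measures \eqref{eq_nu} are consistent. Kolmogorov's theorem gives a measure $\mu_G^+$ on the inverse limit $X_G^+$ of the spaces $X_A$, which is standard Borel. The restriction maps are the natural ones. The image of $\mu_G^+$ in $X_G$ is $\mu_G$. This gives (S1), (S4) and \eqref{eq_real}, with $R$ replaced by its preimage.

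Let $H\subseteq G$, let $A$ be as above, and put $A_0=A\cap H^+$. Let $\rho$ be the product of $d_{P(w)}^{-1}$ over $w\in A\setminus(V(G)\cup A_0)$. For each finite closed $A'$ with $A_0\subseteq A'\subseteq H^+$, the graph induced on $A\cup A'$ is $A\cup_{A_0}A'$. Hence (S3) gives
\begin{equation}\label{eq_plus}
 \int gh\dd\mu_G^+=\int\cI_{A,A_0}(\rho g)\,h\dd\mu_H^+
\end{equation}
for $g\in L(A)$ and $h\in L(A')$. As $A'$ is arbitrary, this holds for all bounded measurable $h$ on $X_H^+$. The case $A=V(G)$, $g=1$ shows that the density in (S2) is unchanged. This proves (S2) and (S5).

Now let $G=G_1\cup_HG_2$, and let $g_i\in L(A_i)$ for finite closed sets $V(G_i)\subseteq A_i\subseteq G_i^+$. After enlarging the $A_i$ we may assume $A_1\cap H^+=A_2\cap H^+=A_0$. Then $A_1\cup A_2$ induces $A_1\cup_{A_0}A_2$. Property (S3) for this graph, together with \eqref{eq_plus}, gives (S3) for $g_1,g_2$ in the new system. Such functions are dense in $L^2$, so (S3) holds.

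Finally let $H,G,S$ be as in (S6), and put $Z=V(G)\setminus V(H)$. Write $N(z)$ for the neighborhood of $z$ in $G$, and put $d=\prod_{z\in Z}d_{N(z)}=\cI_{G,H}1$. Let $h$ be $S$-centered in $H$ for the new system. It suffices to test $h$ against $g=\prod_{i\in S}g_i$, where $\abs{g_i}\le1$ and $g_i$ depends on a finite subset of $(G-i)^+$. Choose a bounded $h'$ depending on a finite subset of $H^+$, with $\|h-h'\|_{L^1(\mu_H^+)}\le\varepsilon$. Let $A\subseteq G^+$ be a finite closed set containing $V(G)$ and all these finite subsets.

Choose distinct integers $n_z$, $z\in Z$, that occur in no symbol of $A$. Define $\theta:A\to H^+$ recursively by
\[ \theta(v)=v\ \ (v\in V(H)),\qquad\theta(z)=(N(z),n_z)\ \ (z\in Z),\qquad\theta(T,n)=(\theta(T),n). \]
This is an isomorphism onto a closed induced subgraph. It is the identity on $A\cap H^+$. For $i\in S$ it maps $A\cap(G-i)^+$ into $(H-i)^+$, because $N(z)\cap S=\emptyset$. Under $\theta$, the measures \eqref{eq_nu} for $(G,A)$ and $(H,\theta(A))$ differ exactly by the factor $d$. Therefore
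\[ \int h'g\dd\mu_G^+=\int h'g^\theta d\,\dd\mu_H^+, \]
where $g^\theta$ is $g$ transported by $\theta$. The function $g^\theta d$ is $\cD_S(H)$-measurable, hence orthogonal to $h$. Thus $\abs{\int hg\dd\mu_G^+}\le2\varepsilon\|d\|_\infty$. Letting $\varepsilon\to0$ proves (S6).
\end{proof}

\section{A representation theorem for saturated systems}\label{sec_rep}

Throughout this section $(X_G,\mu_G)$ is a saturated system. For $x\in X_G$ put $Y_G(x):=(x_K)_{K\in\cK(G)}$. For a clique $K$ write $x_{\partial K}:=(x_S)_{S\subsetneq K}$. Here the empty set is included.

\begin{theorem}\label{thm_rep}
For every complete graph $K$ there are a transition probability $Q_K$ from $\prod_{S\subsetneq K}X_S$ to $X_K$ and a Borel function $u_K:\prod_{S\subsetneq K}X_S\to[0,\infty)$ with the following properties. They are compatible with all isomorphisms of complete graphs, $Q_\emptyset=\mu_\emptyset$ and $u_\emptyset=1$. For every graph $G$, the image of $\mu_G$ under $Y_G$ is
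\[ \prod_{K\in\cK(G)}u_K(x_{\partial K})\,Q_K(\mathrm dx_K\mid x_{\partial K}). \]
\end{theorem}

\subsection{Preliminaries}

To \emph{blow up} a vertex $s$ times is to replace it by $s\geq1$ pairwise non-adjacent copies with the same neighbors. When the vertices of a set $S$ are blown up, a \emph{transversal} consists of one copy of each. A transversal and the vertices outside $S$ induce a copy of the original graph, so each function or event on that graph has one copy for each transversal.

By (S4), for every graph $G$ there is $M\ge1$ with the following property. If $G_s$ is obtained by blowing up each vertex of $S$ exactly $s$ times, then
\begin{equation}\label{eq_mass}
 \abs{\mu_{G_s}}\le M^{s^{\abs S}},\qquad\text{and}\qquad\abs{\mu_{G_s}}\le M^s\ \text{ if $S$ is independent.}
\end{equation}
Property (S3) and the Cauchy--Schwarz inequality give, for $H\subseteq G$ and $E\subseteq X_H$,
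\begin{equation}\label{eq_cs}
 \mu_G\{x:x_H\in E\}^2\le\mu_H(E)\,\abs{\mu_{G\cup_HG}} .
\end{equation}
If $G'$ is obtained by blowing up one vertex $v$ exactly $s$ times, and $E\subseteq X_G$, then (S3) and Jensen's inequality give
\begin{equation}\label{eq_jensen}
 \mu_{G'}\{\text{all $s$ copies of $E$ occur}\}=\int(\cI_{G,G-v}1_E)^s\dd\mu_{G-v}\ge\frac{\mu_G(E)^s}{\abs{\mu_{G-v}}^{s-1}} .
\end{equation}

A \emph{complex} is a non-empty family of sets that is closed under taking subsets.

\begin{lemma}\label{lem_peel}
Let $B\subseteq V(G)$, and let $\Delta'\subseteq\Delta$ be complexes on $V(G)\setminus B$. Write $\cF(\Delta)=\bigvee_{T\in\Delta}\cF_{B\cup T}$. Let $\psi\in L(G)$ be orthogonal to $\cF(\Delta')$. Suppose that $\psi h$ is $T$-centered in $G$ whenever $T\in\Delta\setminus\Delta'$ and $h$ is $T$-centered in $B\cup T$. Then $\psi$ is orthogonal to $\cF(\Delta)$.
\end{lemma}

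\begin{proof}
Use induction on $\abs{\Delta\setminus\Delta'}$. Take a maximal $T\in\Delta\setminus\Delta'$. It is maximal in $\Delta$, and $\psi$ is orthogonal to $\cF(\Delta\setminus\{T\})$ by induction. We test $\psi$ against $gg'$, where $g\in L(B\cup T)$ and $g'$ is bounded and $\cF(\Delta\setminus\{T\})$-measurable.

Write $g=\bar g+h$, where $\bar g$ is the conditional expectation of $g$ given $\cD_T(B\cup T)$ under $\mu_{B\cup T}$. The function $\bar gg'$ is $\cF(\Delta\setminus\{T\})$-measurable, so it is orthogonal to $\psi$. No other member of $\Delta$ contains $T$, so $g'$ is $\cD_T(G)$-measurable and hence orthogonal to $\psi h$.
\end{proof}

\subsection{Sets that are not cliques}

\begin{lemma}\label{lem_main}
Let $h$ be $S$-centered in $H$, and put $B=V(H)\setminus S$.
\begin{enumerate}[(i)]
\item Let $H^*$ be obtained by blowing up the vertices of $S$, with arbitrary multiplicities. For each transversal $\tau$ let $g_\tau\in L(B\cup\tau)$, and suppose that $g_{\tau_0}$ is the copy of $h$ for some $\tau_0$. Then $\int\prod_\tau g_\tau\dd\mu_{H^*}=0$.
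\item If $S$ is not a clique, then $h$ is $S$-centered in every $G\supseteq H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider partitions $S=I\cup J$ with $I$ independent. Let (i)$_m$ be statement (i) for all $H$ and $S$ admitting such a partition with $\abs I\ge1$ and $\abs J=m$. Let (ii)$_m$ be statement (ii) when there is one with $\abs I\ge2$ and $\abs J=m$. These cover all cases. We prove them in the order (i)$_0$, (ii)$_0$, (i)$_1$, (ii)$_1,\dots$.

\medskip\noindent\emph{Proof of (i)$_m$.}
Identify $\tau_0$ with $S$. If $m=0$, then $h$ is $S$-centered in $H^*$ by (S6). Every other factor omits a vertex of $S$, so the integral vanishes.

Let $m\ge1$. Let $I^*$ be the set of all copies of vertices of $I$, and let $H'$ be the graph induced on $B\cup I^*\cup J$. Let $\psi\in L(H')$ be the product of the $g_\tau$ with $\tau\supseteq J$. We claim that
\begin{equation}\label{eq_claim}
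 \text{$\psi$ is $J$-centered in $H'$.}
\end{equation}
This suffices. Indeed, $H^*$ is a blow-up of $H'$ at $J$. We group the $g_\tau$ according to the transversal of $J$ that they use, and apply (i)$_{m-1}$ to $\psi$, $H'$ and $J$, taking a single vertex of $J$ as the independent set.

Let $\Delta$ consist of the subsets of $I^*\cup J$ that do not contain $J$, so that $\cF(\Delta)=\cD_J(H')$. Let $\Delta'$ consist of the members of $\Delta$ that contain at most one copy of each vertex.

First we show that $\psi$ is orthogonal to $\prod_{T\in\Delta'}b_T$ for all $b_T\in L(B\cup T)$. If $T\in\Delta'$ contains $I$, then $T\subsetneq S$. So the product of $h$ with all these $b_T$ is $S$-centered in $H$, and in particular $I$-centered in $H$. By (S6) it is $I$-centered in $H'$. Each remaining factor $b_T$ or $g_\tau$ omits a vertex of $I$. Thus $\psi$ is orthogonal to $\cF(\Delta')$.

Next let $T\in\Delta\setminus\Delta'$. Then $T\cap I^*$ is independent and has at least two elements, while $\abs{T\cap J}<m$. By the cases of (ii) already proved, a function that is $T$-centered in $B\cup T$ is $T$-centered in $H'$. Also, $\psi$ is $\cD_T(H')$-measurable, because no transversal contains $T$. Lemma \ref{lem_peel} now gives \eqref{eq_claim}.

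\medskip\noindent\emph{Proof of (ii)$_m$.}
Put $r=\abs I\ge2$ and $Z=V(G)\setminus V(H)$. Suppose that
\[ \int h\prod_{i\in S}g_i\dd\mu_G\ne0, \]
where $g_i$ omits $i$. We may assume that all these functions are bounded by $1$ in absolute value.

We first remove the $g_j$ with $j\in J$. If $\int g_j\Psi\dd\mu_G\ne0$, then $\cI_{G,G-j}\Psi\neq0$. By (S3), the product of the two copies of $\Psi$ then has positive integral on the graph in which $j$ is blown up twice. Do this for each $j\in J$ in turn. We obtain the graph $G_1$ in which all of $J$ is blown up twice, and
\[ c:=\int\Phi\prod_{i\in I}\tilde g_i\dd\mu_{G_1}\ne0 . \]
Here $\Phi$ is the product of the $2^m$ copies of $h$, the function $\tilde g_i$ omits $i$, and $\abs{\tilde g_i}\le1$.

Let $G_s$ be obtained from $G_1$ by blowing up each vertex of $I$ exactly $s$ times. Index the transversals by $\tau\in[s]^I$, and denote the copies of our functions by $\Phi^\tau$ and $\tilde g_i^\tau$. Let $N(i)$ be the neighborhood of $i$ in $G_1$, and put
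\[ \nu_s=\Big(\prod_{i\in I}d_{N(i)}^{\,1-s}\Big)\mu_{G_s}. \]
By (S5) we have $\nu_s\le\mu_{G_s}$. Since $I$ is independent, \eqref{eq_d} shows that the image of $\nu_s$ on each of the $s^r$ copies of $G_1$ is $\mu_{G_1}$. So $\abs{\nu_s}=\abs{\mu_{G_1}}$, and the function
\[ s^{-r}\sum_\tau\Phi^\tau\prod_{i\in I}\tilde g_i^\tau \]
has $\nu_s$-integral $c$. It is bounded by $1$ in absolute value. Hence there is $\delta>0$, independent of $s$, such that its absolute value is at least $\delta$ on a set of $\mu_{G_s}$-measure at least $\delta$.

The function $\tilde g_i^\tau$ does not depend on the coordinate $\tau_i$. By multilinearity, the following event $E_s$ occurs on that set: there are signs $\varepsilon_i(\tau)\in\{\pm1\}$, with $\varepsilon_i(\tau)$ not depending on $\tau_i$, such that
\begin{equation}\label{eq_dev}
 \sum_\tau\Phi^\tau\prod_{i\in I}\varepsilon_i(\tau)\ge\delta s^r .
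\end{equation}
This event is determined by the restriction to $H_s:=G_s-Z$. The graph $G_s\cup_{H_s}G_s$ is a blow-up of a fixed graph at the independent set $I$. So \eqref{eq_cs} and \eqref{eq_mass} give
\begin{equation}\label{eq_lower}
 \mu_{H_s}(E_s)\ge\delta^2M^{-s},\qquad\abs{\mu_{H_s}}\le M^s,
\end{equation}
with $M$ independent of $s$.

On the other hand, $H_s$ is a blow-up of $H$ at $S$. By (i)$_m$, every non-empty product of $\Phi^\tau$ over distinct indices $\tau$ has $\mu_{H_s}$-integral zero. We can therefore argue as in Azuma's inequality \cite{Azuma}. For $\abs y\le1$ we have $e^{\delta y}\le\cosh\delta+y\sinh\delta$. For any fixed signs $\varepsilon(\tau)$ it follows that
\[ \int\exp\Big(\delta\sum_\tau\varepsilon(\tau)\Phi^\tau\Big)\dd\mu_{H_s}\le(\cosh\delta)^{s^r}\abs{\mu_{H_s}}\le e^{\delta^2s^r/2}M^s . \]
There are $2^{rs^{r-1}}$ choices of signs in \eqref{eq_dev}. Markov's inequality gives
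\[ \mu_{H_s}(E_s)\le2^{rs^{r-1}}M^se^{-\delta^2s^r/2}. \]
Since $r\ge2$, this contradicts \eqref{eq_lower} for large $s$.
\end{proof}

\begin{lemma}\label{lem_closed}
If $H\subseteq G$ and $g\in L(G)$ is a function of $Y_G$, then $\cI_{G,H}\,g$ is a function of $Y_H$.
\end{lemma}

\begin{proof}
Let $\bar g$ be the conditional expectation of $\cI_{G,H}\,g$ given $Y_H$ under $\mu_H$, and put $\psi=\cI_{G,H}\,g-\bar g$. We apply Lemma \ref{lem_peel} in $H$, with $B=\emptyset$, $\Delta'=\cK(H)$, and $\Delta$ the family of all subsets of $V(H)$.

Let $T\subseteq V(H)$ be a non-clique, let $h$ be $T$-centered in $T$, and let $b$ be bounded and $\cD_T(H)$-measurable. Then
\[ \int\psi hb\dd\mu_H=\int ghb\dd\mu_G-\int\bar ghb\dd\mu_H . \]
No clique contains $T$, so $gb$ is $\cD_T(G)$-measurable and $\bar gb$ is $\cD_T(H)$-measurable. Both integrals vanish by Lemma \ref{lem_main}(ii). Hence $\psi$ is orthogonal to $\cF_{V(H)}$, that is, $\psi=0$.
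\end{proof}

\subsection{Cliques}

For a non-empty complete graph $K$, let $Q_K$ be a regular conditional distribution of $x_K$ given $x_{\partial K}$ under $\mu_K$. By (S1) we may average it over the permutations of $K$, and so choose the $Q_K$ to be compatible with all isomorphisms. Put $Q_\emptyset=\mu_\emptyset$, and define the probability measure
\[ \lambda_G:=\prod_{K\in\cK(G)}Q_K(\mathrm dx_K\mid x_{\partial K}). \]
Further vertices can bias the variable attached to a clique. The next lemma shows that the bias is never singular.

\begin{lemma}\label{lem_ac}
The image of $\mu_G$ under $Y_G$ is absolutely continuous with respect to $\lambda_G$.
\end{lemma}

\begin{proof}
Fix a clique $S$ of size $r\ge1$. On $X_S\times(X_G,\cD_S(G))$ consider the image $m_1$ of $\mu_G$ under $x\mapsto(x_S,x)$, and the measure $m_2=Q_S(\mathrm dy\mid x_{\partial S})\,\mu_G(\mathrm dx)$. It suffices to show that $m_1\ll m_2$ for each $S$. Indeed, if the cliques are listed by increasing size, then the variables preceding $x_S$ are $\cD_S(G)$-measurable, and the lemma follows by induction along the list.

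Suppose that some set has $m_2$-measure zero and $m_1$-measure $3c>0$. Fix $\eta>0$. Approximating with respect to $m_1+m_2$, we obtain a set of the form
\[ \{(y,x):y\in E_{\ell(x)}\},\qquad\ell(x)=(\ell_i(x))_{i\in S}\in[n]^S, \]
with $m_1$-measure at least $2c$ and $m_2$-measure at most $c\eta$. Here $n$ is finite, $\ell_i$ omits $i$, and the sets $E_\ell\subseteq X_S$ are Borel. Delete from $E_\ell$ the points $y$ with $Q_S(E_\ell\mid y_{\partial S})>\eta$. By Markov's inequality, the new sets satisfy
\[ \mu_G\{x:x_S\in E_{\ell(x)}\}\ge c,\qquad Q_S(E_\ell\mid y_{\partial S})\le\eta\quad\text{for $\mu_S$-almost all }y. \]

Let $G_s$ be obtained by blowing up each vertex of $S$ exactly $s$ times, and let $S_s\subseteq G_s$ be induced by the copies of these vertices. Below, $M$ is a constant for which \eqref{eq_mass} holds for the finitely many graphs involved. It does not depend on $\eta$ or $s$.

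Apply \eqref{eq_jensen} to the vertices of $S$ one after another. After $j$ steps, all copies of the event $\{x_S\in E_{\ell(x)}\}$ occur on a set of measure at least $(c/M^j)^{s^j}$. This follows by induction, since the mass in the denominator at the next step is at most $M^{s^j}$.

Consider the following event $E\subseteq X_{S_s}$: there are numbers $\ell_i(\tau)\in[n]$, with $\ell_i(\tau)$ not depending on $\tau_i$, such that $x_\tau\in E_{\ell(\tau)}$ for all transversals $\tau\in[s]^S$. The preceding bound and \eqref{eq_cs} give
\[ \mu_{S_s}(E)\ge(c/M^r)^{2s^r}M^{-s^r}. \]

Now fix the numbers $\ell_i(\tau)$. By Lemma \ref{lem_main}(i), the integral $\int\prod_\tau1_{E_{\ell(\tau)}}(x_\tau)\dd\mu_{S_s}$ is unchanged if we replace the factors, one at a time, by $Q_S(E_{\ell(\tau)}\mid x_{\partial\tau})$. It is thus at most $\eta^{s^r}M^{s^r}$, and so
\[ \mu_{S_s}(E)\le n^{rs^{r-1}}\eta^{s^r}M^{s^r}. \]
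Taking roots of order $s^r$ and letting $s\to\infty$ gives $c^2\le M^{2r+2}\eta$. This is false for small $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_rep}}

Let $\rho_G$ be the density given by Lemma \ref{lem_ac}. For $H\subseteq G$, the marginal of $\lambda_G$ on the cliques of $H$ is $\lambda_H$. By (S2), $\rho_G=0$ almost everywhere on $\{\rho_H=0\}$.

For a complete graph $K$, the choice of $Q_K$ implies that $\rho_K$ depends only on $x_{\partial K}$. Choose finite versions of the $\rho_K$ that are compatible with isomorphisms. Define recursively
\[ u_K:=\rho_K\Big/\prod_{S\subsetneq K}u_S, \]
with $u_K=0$ where the denominator vanishes. We prove by induction on $\abs{V(G)}$ that
\begin{equation}\label{eq_factor}
 \rho_G=\prod_{K\in\cK(G)}u_K\qquad\lambda_G\text{-almost everywhere.}
\end{equation}

Suppose that $G$ is complete. Then \eqref{eq_factor} holds by definition where the denominator is positive. Where it vanishes, $\rho_S=0$ for some $S\subsetneq V(G)$ by induction, so both sides are zero.

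Otherwise take distinct non-adjacent vertices $v,w$. Put $G_1=G-v$, $G_2=G-w$ and $H=G-v-w$, so that $G=G_1\cup_HG_2$. Let $g_i$ be a bounded function of $Y_{G_i}$. By Lemma \ref{lem_closed}, $\cI_{G_i,H}\,g_i$ is a function of $Y_H$. Testing it against functions of $Y_H$ shows that
\[ \cI_{G_i,H}\,g_i=\frac{\E_{\lambda_G}(g_i\rho_{G_i}\mid Y_H)}{\rho_H}\qquad\text{on }\{\rho_H>0\}. \]
Every clique of $G$ lies in $G_1$ or $G_2$. Under $\lambda_G$, the families $Y_{G_1}$ and $Y_{G_2}$ are conditionally independent given $Y_H$. So (S3) gives
\[ \int g_1g_2\dd\mu_G=\int_{\{\rho_H>0\}}g_1g_2\,\frac{\rho_{G_1}\rho_{G_2}}{\rho_H}\dd\lambda_G . \]
Therefore $\rho_G=\rho_{G_1}\rho_{G_2}/\rho_H$ on $\{\rho_H>0\}$, and there \eqref{eq_factor} follows by induction. On $\{\rho_H=0\}$ both sides of \eqref{eq_factor} vanish. \qed

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\subsection{Proof of Theorem \ref{thm_main}: $(a)\Rightarrow(b)$}\label{sec_ab}

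For every kernel $W$, the parameter $t(\cdot,W)$ is normalized and multiplicative. Let $F_i\supseteq H$. For $x\in[0,1]^{V(H)}$, let $t_i(x)$ be the product of $W$ over $E(F_i)\setminus E(H)$, integrated over the variables outside $H$. Then for real numbers $a_i$,
\[ \sum_{i,j}a_ia_j\,t(F_i\cup_HF_j,W)=\int\Big(\sum_ia_it_i(x)\Big)^2\prod_{vw\in E(H)}W(x_v,x_w)\dd x\ge0 . \]
The three properties pass to pointwise limits. Thus (b) holds for every pointwise limit of parameters $t(\cdot,W_n)$, where the $W_n$ are kernels.

\subsection{Proof of Theorem \ref{thm_main}: $(b)\Rightarrow(c)$}

Apply Lemmas \ref{lem_system} and \ref{lem_saturation}, and then Theorem \ref{thm_rep}. For $\alpha\in X^+_\emptyset$, set $x_\emptyset=\alpha$ and put
\[ f_\alpha(G):=\int\prod_{i\in V(G)}1_R(x_{\{i\}})\prod_{\emptyset\ne K\in\cK(G)}u_K(x_{\partial K})\,Q_K(\mathrm dx_K\mid x_{\partial K}). \]
By \eqref{eq_real}, $f(G)=\int f_\alpha(G)\dd\mu_\emptyset^+(\alpha)$. Both $f$ and $f_\alpha$ are multiplicative. Applying this identity to two disjoint copies of $G$ shows that $f_\alpha(G)$ has variance zero. There are countably many isomorphism types, so we can fix $\alpha$ with $f_\alpha=f$. Since $f(K_1)=1$, the measure
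\[ \pi:=1_R\,u_{K_1}(\alpha)\,Q_{K_1}(\,\cdot\mid\alpha) \]
is a probability measure.

We now generate the $x_K$ from independent uniform variables $\xi_S$. Recall the coding lemma (see \cite[Section 4.1]{KR}): a transition probability into a standard Borel space can be sampled by a Borel function of its argument and a uniform variable. Fix such functions for $\pi$ and for each $Q_{[k]}$, $k\ge2$.

Generate $x_{\{i\}}$ with law $\pi$ from $\xi_{\{i\}}$. For a clique $K$ of size $k\ge2$, identify $K$ with $[k]$ by the increasing order of the $\xi_{\{i\}}$, $i\in K$, and generate $x_K$ from $x_{\partial K}$ and $\xi_K$. Since $Q_K$ is compatible with isomorphisms, the conditional law of $x_K$ is $Q_K$ whatever the order is. The construction commutes with relabeling, apart from the null set of ties. Hence
\[ u_K(x_{\partial K})=U_k\big(\xi_S:S\in r(K)\big) \]
for a permutation invariant measurable function $U_k\ge0$, and $f$ is given by \eqref{eq_tU}.

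It remains to bound the $U_k$. Fix $k\ge2$, $\gamma>c_k$ and $0<\varepsilon<1$. Let $E\subseteq[0,1]^{r([k])}$ be the set where $U_k>\gamma$ and the weights of all $K\subsetneq[k]$ with $\abs K\ge2$ are at least $\varepsilon$. Suppose that $E$ has positive measure. By the Lebesgue density theorem, there is a box $\prod_{S\in r([k])}J_S$ in which $E$ has relative measure $\beta$ with $\beta\gamma>c_k$.

Let $F_s$ be the complete $k$-partite graph with classes of size $s$. It has $O(s^{k-1})$ cliques of size less than $k$. Require the variable of each such non-empty clique to lie in $J_S$, where $S$ is the set of classes that the clique meets. This event has probability $e^{-O(s^{k-1})}$, and the variables remain independent after conditioning on it. By Jensen's inequality, applied to one class at a time, all $s^k$ transversals give points of $E$ with conditional probability at least $\beta^{s^k}$. Therefore
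\[ (\beta\gamma)^{s^k}e^{-O(s^{k-1})}\le f(F_s)\le c_k^{s^k}e^{O(s^{k-1})}, \]
which is impossible for large $s$.

So $U_k\le c_k$ almost everywhere on the set where the weights of the smaller cliques are positive. Replacing every $U_k$ by $\min(U_k,c_k)$ therefore leaves \eqref{eq_tU} unchanged.

\subsection{Proof of Theorem \ref{thm_main}: $(c)\Rightarrow(d)$}

We first construct a signed matrix that detects a single clique. For a real symmetric function $V$ on $\Fq^2$, the density $t(H,V)$ is defined with the uniform measure on $\Fq$.

\begin{lemma}\label{lem_phase}
Let $k\ge3$, $m=\binom k2$ and $\sigma\in\{\pm1\}$. For large primes $q\equiv1\pmod4$ there are symmetric functions $V_q:\Fq^2\to[-1,1]$ such that
\[ t(K_k,V_q)=\sigma\,2^{1-m}q^{-1/2}+O(q^{-1}), \]
and $t(H,V_q)=O_H(q^{-1})$ for every other non-empty graph $H$ without isolated vertices.
\end{lemma}

\begin{proof}
Let $\vartheta=0$ if $\sigma=1$, and $\vartheta=\pi/m$ if $\sigma=-1$. Write $\chi(y)=e^{2\pi\mathrm iy/q}$, and put
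\[ V_q(y,z):=\operatorname{Re}\Big[e^{\mathrm i\vartheta}\,\chi\Big(2yz+\frac{y^2+z^2}{k-1}\Big)\Big], \]
where the division is in $\Fq$. Expanding the real parts gives
\[ t(H,V_q)=2^{-e(H)}\sum_{\varepsilon\in\{\pm1\}^{E(H)}}e^{\mathrm i\vartheta\sum_{ij\in E(H)}\varepsilon_{ij}}\ \E_y\,\chi(y^TA_\varepsilon y). \]
The symmetric matrix $A_\varepsilon$ has entry $\varepsilon_{ij}$ on an edge $ij$, entry $0$ on a non-edge, and diagonal entries $\frac1{k-1}\sum_{j:\,ij\in E(H)}\varepsilon_{ij}$. For $q$ large in terms of $H$, its rank over $\Fq$ equals its rank over $\R$. By the evaluation of Gauss sums, the expectation has absolute value $q^{-\operatorname{rank}(A_\varepsilon)/2}$. As $A_\varepsilon\ne0$, only the matrices of rank one contribute more than $q^{-1}$.

Suppose that $A_\varepsilon=\pm vv^T$ over $\R$. Every $v_i$ is non-zero because $H$ has no isolated vertex. So $H$ is complete. Each row sum of $A_\varepsilon$ is $k$ times the diagonal entry, which gives $\sum_jv_j=kv_i$ for all $i$. Hence the $v_i$ are equal, $H=K_k$, and $\varepsilon$ is constant.

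For $H=K_k$ and constant $\varepsilon$, the quadratic form is $\pm(\sum_iy_i)^2$. The expectation is then $q^{-1/2}$, since $q\equiv1\pmod 4$, and the phase is $e^{\pm\mathrm i\vartheta m}=\sigma$.
\end{proof}

Let $\mathcal T$ be the set of pointwise limits of the parameters $t(\cdot,W)$, where $W$ is a non-negative symmetric matrix. It is closed under pointwise limits.

\begin{lemma}\label{lem_finite}
Let $w_k:[n]^k\to(0,\infty)$, $k\ge2$, be symmetric functions, with $w_k\equiv1$ for all but finitely many $k$. Then $\mathcal T$ contains the parameter
\begin{equation}\label{eq_finite}
 F\mapsto n^{-\abs{V(F)}}\sum_{x\in[n]^{V(F)}}\ \prod_{K\in\cK(F),\ \abs K\ge2}w_{\abs K}(x_i:i\in K).
\end{equation}
\end{lemma}

\begin{proof}
Fix $k\ge3$, a real number $c\ne0$ and a function $a:[n]\to[0,1]$. Put $b=a^{1/(k-1)}$. Take $V_q$ from Lemma \ref{lem_phase}, with $\sigma$ the sign of $c$, and let $N=\lfloor\abs c\,2^{m-1}\sqrt q\rfloor$. Define a non-negative symmetric matrix indexed by $[n]\times\Fq^N$ by
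\[ W\big((x,y),(x',y')\big):=\prod_{l=1}^N\big(1+b(x)b(x')V_q(y_l,y'_l)\big). \]
Fix $F$ and $x\in[n]^{V(F)}$, and average $\prod_{ij\in E(F)}W$ over the $y$-coordinates. The $N$ coordinates are independent. For each of them, expand the product as a sum over subsets of $E(F)$. By Lemma \ref{lem_phase} the average is
\[ \Big(1+\sigma2^{1-m}q^{-1/2}\sum_K\prod_{i\in K}a(x_i)+O_F(q^{-1})\Big)^N\ \longrightarrow\ \exp\Big(c\sum_K\prod_{i\in K}a(x_i)\Big) \]
as $q\to\infty$, where $K$ runs over the $k$-cliques of $F$.

The tensors $a^{\otimes k}$ with $a\in[0,1]^n$ span all symmetric tensors, since a polynomial that vanishes on a cube is zero. So for each $k\ge3$ we can write $\log w_k$ as a finite sum of terms $c\,a^{\otimes k}$. Take one matrix $W$ for each term. Let these matrices share the $x$-coordinate and have separate $y$-coordinates. Multiply them together, and multiply by $w_2(x,x')$. The densities in the resulting matrices converge to \eqref{eq_finite}.
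\end{proof}

Now let $f=t(\cdot,\bU)$, and take independent uniform variables $\xi_S$ indexed by the finite subsets of $\N$. If $x_1,\dots,x_k\in[n]$ are distinct, put
\[ w_k(x_1,\dots,x_k)=\frac1n+U_k\big(\xi_S:S\in r(\{x_1,\dots,x_k\})\big). \]
Otherwise put $w_k(x_1,\dots,x_k)=1$. For fixed $F$, the random number \eqref{eq_finite} has mean $f(F)+O(1/n)$. Its variance is $O(1/n)$, because maps $x$ with disjoint images give independent terms. Along a subsequence it therefore converges to $f(F)$ almost surely, for all $F$ at once. By Lemma \ref{lem_finite}, $f\in\mathcal T$.

Choose kernels $W_j$ with $t(\cdot,W_j)\to f$. Fix $j$, and let $n$ be so large that $p_nW_j\le1$. Form a graph $G$ on $[n]$ by joining distinct vertices $v,w$ with probability $p_nW_j(\xi_v,\xi_w)$, independently given the $\xi_v$. The non-injective maps contribute $O(n^{-1}p_n^{-e(F)})$ to $p_n^{-e(F)}t(F,G)$, and the variance of this quantity is $O(n^{-1}p_n^{-2e(F)})$. As $p_n=n^{-o(1)}$, it tends to $t(F,W_j)$ in probability.

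Thus for all large $n$ there is a graph on $[n]$ whose normalized densities are within $1/j$ of $t(F,W_j)$ for all $F$ with at most $j$ vertices. Letting $j$ grow slowly with $n$ proves (d).

\subsection{Proof of Theorem \ref{thm_main}: $(d)\Rightarrow(a)$}

Replace every edge of $G_n$ by $\lceil1/p_n\rceil$ parallel edges. This multiplies $t(F,G_n)$ by $\lceil1/p_n\rceil^{e(F)}=(1+o(1))\,p_n^{-e(F)}$. The proof of Theorem \ref{thm_main} is complete. \qed

\subsection{Cut convergence and quasirandomness}\label{sec_consequences}

We use the following theorem of \cite{BCLSV}. For uniformly bounded, symmetric, measurable real functions $W_n,W$ on $[0,1]^2$, we have $\delta_\square(W_n,W)\to0$ if and only if $t(F,W_n)\to t(F,W)$ for every graph $F$.

\begin{proof}[Proof of Proposition \ref{prop_cut}]
By Subsection \ref{sec_ab} and Theorem \ref{thm_main}, the limit in (i) has the form $t(\cdot,\bU)$. Take $\kappa=U_2$.

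Next suppose that $t(F,W_n)\to t(F,\kappa)$ for all triangle-free $F$. Regard the kernels as operators on $L^2[0,1]$. The operator norm of $W$ is at most $t(C_4,W)^{1/4}$, so the spectra of $\kappa$ and of all $W_n$ lie in one compact interval. Given $\varepsilon>0$, choose a polynomial $P$ divisible by $z^3$ with $\abs{P(z)-z}\le\varepsilon$ on this interval. The cut norm is at most the operator norm, so
\[ \|W_n-P(W_n)\|_\square\le\varepsilon,\qquad\|\kappa-P(\kappa)\|_\square\le\varepsilon . \]

For a loopless multigraph $F$, define $t(F,\cdot)$ with one factor for each edge. Then $t(F,P(W))$ is a fixed linear combination of densities $t(F',W)$, where $F'$ is obtained by replacing each edge of $F$ by a path of length at least three. These graphs are simple and triangle-free. So $t(F,P(W_n))\to t(F,P(\kappa))$.

Choose $M>\|P(\kappa)\|_\infty$. Taking $F$ to consist of $2m$ parallel edges gives $\limsup_n\|P(W_n)\|_{2m}\le M$ for all $m$. Truncating $P(W_n)$ at $\pm2M$ therefore changes it by $o(1)$ in every $L^r$ with $r<\infty$. By H\"older's inequality, the truncations have the same limiting densities. By \cite{BCLSV}, they converge to $P(\kappa)$ in cut distance. Hence $\limsup_n\delta_\square(W_n,\kappa)\le2\varepsilon$, which proves one direction of (ii).

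Conversely, let $\delta_\square(W_n,\kappa)\to0$. Every subsequence has a further subsequence along which all densities converge. By (i), its triangle-free densities converge to those of a kernel $\kappa'$. By the direction just proved, it converges to $\kappa'$ in cut distance. So $\delta_\square(\kappa,\kappa')=0$, and the two kernels have the same densities. This proves (ii).

For the last assertion, apply Theorem \ref{thm_main} with $U_3\equiv0$ and $U_k\equiv1$ for $k\ne3$. The limit is $1$ on triangle-free graphs and $0$ on all other graphs. By (ii) the normalized graphs converge to the constant $1$ in cut distance, and no other kernel has the same triangle-free densities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_quasi}]
For a bounded real function $h$ on $[0,1]^{r([j])}$ put
\[ \|h\|^{2^j}:=\E\prod_Kh\big(\xi_S:S\in r(K)\big), \]
where $K$ runs over the $j$-cliques of $O_j$, each identified with $[j]$ through the classes. Given the variables whose index sets avoid one class, the variables involving the two vertices of that class form two independent families. So the usual $j$ applications of the Cauchy--Schwarz inequality \cite{CG,Gowers} apply. They show that $\|\cdot\|$ is a seminorm and that $\abs{\E\,h\prod_{i\in[j]}g_i}\le\|h\|$ whenever $\abs{g_i}\le1$ and $g_i$ depends only on the $\xi_S$ with $i\notin S$. Such products span a dense subspace of $L^2$. Thus $\|\cdot\|$ is a norm, and $\|h\|\ge\abs{\E h}$.

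Write $f=t(\cdot,\bU)$. Suppose that $2\le j\le k$ and that $U_i=1$ almost everywhere for all $i<j$. Then the hypothesis says that $\E U_j=\|U_j\|=1$. Put $h=U_j-1$. For $0\le z\le1$ we have $\|1+zh\|\le1$ by convexity, and $\|1+zh\|\ge\E(1+zh)=1$. So the polynomial $\|1+zh\|^{2^j}$ in $z$ is constant. Its coefficient of $z^{2^j}$ is $\|h\|^{2^j}$, hence $h=0$. By induction $U_2,\dots,U_k$ are all equal to $1$, which proves the first statement.

For the second statement take $U_{k+1}\equiv\gamma$, and let all other $U_j$ be identically $1$.
\end{proof}

Finally we show that Proposition \ref{prop_cut} needs a growth bound. For an odd prime $q$ put $V(y,z)=\sin(2\pi yz/q)$ on $\Fq^2$, and let $W_q$ be the $q$-th tensor power of $1+V$. A non-zero symmetric matrix with zero diagonal has rank at least two. So the expansion in Lemma \ref{lem_phase} gives $\abs{t(H,V)}\le1/q$ whenever $H$ has an edge. Hence $t(F,W_q)\le\exp(2^{e(F)})$ for all $F$ and $q$.

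As an operator, $V$ annihilates the even functions and is $q^{-1/2}$ times an isometry on the odd functions, which form a space of dimension $(q-1)/2$. Therefore
\[ \|W_q-1\|_\square\le q^{-1/2}\to0,\qquad\text{but}\qquad t(C_4,W_q)=\Big(1+\frac{q-1}{2q^2}\Big)^q\to e^{1/2}. \]
So the counting lemma can fail for $C_4$ even though each density stays bounded.

\end{document}
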